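\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\maxPCSP}{MaxPCSP}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A Short Proof of the Dichotomy for Maximum PCSPs on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For loopless graphs $G\to H$, the problem $\maxPCSP(G,H)$ asks for a map from an input multigraph to $H$ that preserves as many edges as the best map to $G$. Nakajima and \v{Z}ivn\'y proved that this can be done in polynomial time if $G$ is bipartite and $H$ contains a triangle, and that it is NP-hard in all other cases under the Unique Games Conjecture.

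We give a short, elementary proof of their theorem. The algorithm is analysed by comparing the area of a parallelogram with that of a disc. Hardness for bipartite $G$ needs one copy of $K_4$ per clause of a 1-in-3-SAT instance. Hardness for non-bipartite $G$ comes from the Taylor expansion of the polynomial $(\alpha\beta)^p$. The proof uses no numerical verification, central limit theorem, invariance principle or multilayered label cover.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map between their vertex sets that sends edges to edges.\footnote{Graphs are finite, undirected and loopless, and have at least one edge.} Hell and Ne\v{s}et\v{r}il~\cite{HN90} showed that testing for a homomorphism to a fixed $H$ is easy for bipartite $H$ and NP-complete otherwise. This constraint satisfaction problem (CSP) can be varied in two ways. One may try to preserve as many edges as possible, which for $H=K_2$ is Max-Cut. Or one may be promised a homomorphism to $G$ and be asked only for one to $H$. This is a \emph{promise} CSP (PCSP), and Brakensiek and Guruswami~\cite{BG21} conjectured that it is NP-hard for every non-bipartite $G$.

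The problem $\maxPCSP(G,H)$ combines the two. A \emph{1-approximation} algorithm for it finds a map to $H$ that is as good as the best map to $G$. Nakajima and \v{Z}ivn\'y determined when such an algorithm exists, under Khot's Unique Games Conjecture (UGC)~\cite{Kho02}.

\begin{theorem}[\cite{NZ24}]\label{thm:main}
Fix graphs $G\to H$. If $G$ is bipartite and $H$ contains a triangle, then $\maxPCSP(G,H)$ has a deterministic polynomial-time 1-approximation algorithm. In every other case, 1-approximation is NP-hard under the UGC, even in the decision version.
\end{theorem}

The proof in~\cite{NZ24} has three parts, each resting on substantial tools. The algorithm uses a formula for four-dimensional Gaussian orthant probabilities~\cite{Che69}, a numerical bound on a third derivative, and a multivariate Berry--Esseen theorem~\cite{Rai19}. Hardness for bipartite $G$ uses H{\aa}stad's 3-bit PCP~\cite{Has01}, a balancing step and two weighted gadgets. Hardness for non-bipartite $G$ uses a multilayered form of the UGC, following~\cite{BWZ21}, and a theorem of Dinur, Mossel and Regev~\cite{DMR09}. That theorem in turn needs the invariance principle~\cite{MOO10} and Borell's Gaussian noise stability theorem.

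We prove Theorem~\ref{thm:main} without any of these. Beyond the UGC, which is its hypothesis, we quote only that the Max-Cut semidefinite program (SDP) can be solved efficiently and that positive 1-in-3-SAT is NP-hard. The paper~\cite{NZ24} also gives approximation ratios for finding triangle-free subgraphs. These are not part of the dichotomy, and we do not reprove them.

\paragraph{Related work}
We keep the case division of~\cite{NZ24}. We also keep its choice of SDP and of rounding, which is that of Frieze and Jerrum~\cite{FJ97}. The description of this rounding by sectors of the plane is due to Goemans and Williamson~\cite{GW04} and Newman~\cite{New18}, who compute its success probability exactly. We replace that computation with a rearrangement argument. Derandomising SDP rounding by conditional expectations is standard~\cite{MR99,EIO02,NZ24}. Clique gadgets that share a distinguished vertex appear in~\cite{BGS98,NZ24}.

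Our reduction from unique games follows the pattern of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO07}, which was applied to colourings in~\cite{GS13,NZ23}. Its analysis adapts the inductive proof of Majority is Stablest by De, Mossel and Neeman~\cite{DMN13}, which is the closest earlier argument. Their induction tracks a Gaussian quadrant probability whose derivatives blow up at the boundary. We need no sharp bound, so we can track a polynomial instead. Products of powers play the same role in reverse hypercontractivity~\cite{MORSS06,Led14}.

Recent preprints prove that colouring 3-colourable graphs with any constant number of colours is NP-hard~\cite{FMW26,OAI26a}. This gives hardness when $G$ contains a triangle, by much longer arguments. Another preprint announces a proof of the UGC~\cite{OAI26b}, which would make Theorem~\ref{thm:main} unconditional. We use none of these results.

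\paragraph{Paper organisation}
Section~\ref{sec:prelims} fixes definitions, and Section~\ref{sec:results} splits Theorem~\ref{thm:main} into three statements. They are proved in Sections~\ref{sec:algorithm}, \ref{sec:trianglefree} and~\ref{sec:cycles}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$. The clique and the cycle on $n$ vertices are $K_n$ and $C_n$.

\paragraph{Graphs and (partial) homomorphisms.}
As in~\cite{NZ24}, inputs may have parallel edges, which are counted with multiplicity. A map $h:V(X)\to V(G)$ \emph{preserves} an edge $uv$ if $h(u)h(v)$ is an edge of $G$. We write $X\xrightarrow{\rho}G$ if some map preserves at least $\rho$ edges, and $X\to G$ if some map preserves all of them.

\paragraph{Maximum PCSPs.}
Fix $G\to H$. In the \emph{search version} of 1-approximating $\maxPCSP(G,H)$, the input is $X$. The output must be a map witnessing $X\xrightarrow{\rho}H$, where $\rho$ is the largest integer with $X\xrightarrow{\rho}G$. In the \emph{decision version}, the input is $X$ and an integer $\rho$. One must accept if $X\xrightarrow{\rho}G$ and reject if $X\xrightarrow{\rho}H$ fails. An algorithm for search also solves decision. By composing maps, we see that
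\begin{equation}\label{eq:sandwich}
G\to G'\to H'\to H\quad\Longrightarrow\quad \maxPCSP(G,H)\text{ reduces to }\maxPCSP(G',H').
\end{equation}

\paragraph{SDP.}
Suppose that $X$ has $n$ vertices and maximum cut $\rho$. By solving the Max-Cut SDP~\cite{GW95}, one can compute in deterministic polynomial time, to any inverse polynomial precision, unit vectors $\vx_v\in\R^n$ with
\begin{equation}\label{eq:sdp}
\sum_{uv\in E(X)}\frac{1-\vx_u\cdot\vx_v}{2}\ \geq\ \rho-\frac13 .
\end{equation}

\section{Results}\label{sec:results}

Theorem~\ref{thm:main} follows from three statements. The first says that a third colour makes up for the whole loss in rounding the SDP.

\begin{theorem}\label{thm:algorithm}
The search version of $\maxPCSP(K_2,K_3)$ is 1-approximable in deterministic polynomial time.
\end{theorem}

The second is unconditional. It holds because four edges of $K_4$ that contain no triangle must form a 4-cycle.

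\begin{theorem}\label{thm:trianglefree}
For every triangle-free $H$, the decision version of 1-approximating $\maxPCSP(K_2,H)$ is NP-hard.
\end{theorem}

For the third, we show that a dense set in a power of an odd cycle spans a constant fraction of the edges unless it has an influential coordinate. Any positive constant will do, which is why an elementary argument suffices.

\begin{theorem}\label{thm:cycles}
Assume the UGC. For all $k\geq1$ and $\ell\geq3$, the decision version of 1-approximating $\maxPCSP(C_{2k+1},K_\ell)$ is NP-hard.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply~\eqref{eq:sandwich} in each case. If $G$ is bipartite and $H$ has a triangle, use $G\to K_2\to K_3\to H$ and Theorem~\ref{thm:algorithm}. If $H$ has no triangle, use $K_2\to G\to H\to H$ and Theorem~\ref{thm:trianglefree}. If $G$ is not bipartite, then $C_{2k+1}\to G\to H\to K_\ell$ for some $k$ and $\ell$, and we use Theorem~\ref{thm:cycles}.
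\end{proof}

\section{\texorpdfstring{Approximation of $\maxPCSP(K_2,K_3)$}{Approximation of MaxPCSP(K2,K3)}}\label{sec:algorithm}

Cut $\C$ into three sectors of angle $2\pi/3$: set $\col(z)=j$ if $2\pi j/3\leq\arg z<2\pi(j+1)/3$, for $j\in\{0,1,2\}$, and set $\col(0)=0$. Let $\vg\in\C^n$ be a random vector whose $2n$ real and imaginary parts are independent standard normal variables. The algorithm gives vertex $v$ the colour $\col(\vx_v\cdot\vg)$.

\paragraph{Technical bounds.}
For $a\in\C$, let $P_a=\{b\in\C:\col(a+b)=\col(a-b)\}$.

\begin{lemma}\label{lem:area}
If $a$ is uniform on the circle $|a|=R>0$, then $\E[\area(P_a)]<\pi R^2$.
\end{lemma}

\begin{proof}
Let $e,e'$ be the unit vectors along the sides of the sector that contains $a$, and write $a=\alpha e+\alpha'e'$. Sectors are convex, so a sector containing both $a+b$ and $a-b$ contains $a$. Hence, up to a null set, $P_a$ is the parallelogram $\{\beta e+\beta'e':|\beta|\leq\alpha,\ |\beta'|\leq\alpha'\}$.

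The signed angle $\phi$ between $a$ and the bisector of its sector is uniform in $[-\pi/3,\pi/3]$. By the law of sines, $\alpha$ and $\alpha'$ are $R\sin(\pi/3\pm\phi)/\sin(2\pi/3)$. Therefore
\[
\area(P_a)=4\alpha\alpha'\sin\frac{2\pi}{3}=\frac{2}{\sqrt3}\,(1+2\cos2\phi)\,R^2 .
\]
As $\E[\cos2\phi]=3\sqrt3/(4\pi)$, the mean area is $(2/\sqrt3+3/\pi)R^2<(2+1)R^2<\pi R^2$.
\end{proof}

\paragraph{Randomised algorithm.}
The next lemma compares the rounding with the SDP objective, one edge at a time.

\begin{lemma}\label{lem:rounding}
For all unit vectors $\vx,\vy\in\R^n$, we have $\Pr[\col(\vx\cdot\vg)=\col(\vy\cdot\vg)]\leq(1+\vx\cdot\vy)/2$.
\end{lemma}

\begin{proof}
Let $s=(1+\vx\cdot\vy)/2$. The claim is clear for $\vx=\pm\vy$, so assume $0<s<1$. Put
\[
a=\tfrac12(\vx+\vy)\cdot\vg,\qquad b=\tfrac12(\vx-\vy)\cdot\vg .
\]
The two colours agree exactly when $b\in P_a$. Since $\vx+\vy$ is orthogonal to $\vx-\vy$, the variables $a$ and $b$ are independent rotation-invariant Gaussians in the plane. Their squared moduli are exponentially distributed, with means $2s$ and $2(1-s)$. So, if $B_a$ denotes the disc of radius $|a|$ about the origin, then
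\[
\Pr[b\in B_a]=\Pr[|b|^2\leq|a|^2]=s .
\]

It remains to compare $P_a$ with $B_a$. The density of $b$ is $w(|b|)$ for a decreasing function $w$. It is thus at most $w(|a|)$ on $P_a\setminus B_a$, and at least $w(|a|)$ on $B_a\setminus P_a$. This gives
\[
\Pr[b\in P_a\mid a]-\Pr[b\in B_a\mid a]\ \leq\ w(|a|)\,\bigl(\area(P_a)-\pi|a|^2\bigr).
\]
By Lemma~\ref{lem:area}, the right-hand side has negative mean for every fixed $|a|>0$. Hence $\Pr[b\in P_a]\leq s$.
\end{proof}

By Lemma~\ref{lem:rounding} and~\eqref{eq:sdp}, the expected number of properly coloured edges is at least $\rho-1/3$.

\paragraph{Derandomised algorithm.}
We move all numbers to a grid, where conditional expectations can be computed exactly.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $X$ have $n$ vertices and $m$ edges, and let $N=Knm^2$ for a large absolute integer constant $K$. Replace $\vx_v$ by a vector $\tilde\vx_v$ over $\frac1N\Z$, changing each entry by at most $1/N$.

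Round each real and imaginary part of $\vg$ to the nearest point of $\frac1N\Z\cap[-N,N]$. The expected error in each is $O(1/N)$. By numerical integration, compute in time polynomial in $N$ a rational distribution on this grid within total variation distance $N^{-2}$ of the rounded normal distribution. Using it instead adds at most $2N\cdot N^{-2}$ to the expected error. We obtain a random vector $\tilde\vg$ with independent entries and a known rational distribution, coupled with $\vg$ so that $\E|\tilde g_i-g_i|=O(1/N)$.

Let $z_v=\vx_v\cdot\vg$ and $\tilde z_v=\tilde\vx_v\cdot\tilde\vg$, so that $\E|\tilde z_v-z_v|=O(n/N)$. Put $\delta=\sqrt{n/N}$. The colours of $z_v$ and $\tilde z_v$ can differ only if $|\tilde z_v-z_v|\geq\delta$, or if $z_v$ is within $\delta$ of one of the three lines bounding the sectors. The first event has probability $O(\delta)$ by Markov's inequality. So does the second, since the component of $z_v$ orthogonal to any of these lines is standard normal. For large $K$ the total is at most $1/(6m)$. Thus the colouring $v\mapsto\col(\tilde z_v)$ has at least $\rho-2/3$ proper edges in expectation.

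Now fix $\tilde g_1,\ldots,\tilde g_n$ in turn, each time choosing the value that maximises the conditional expectation of the number of proper edges. To compute this expectation, consider an edge $uv$. Given the choices so far, $(\tilde z_u,\tilde z_v)$ is a sum of $n$ independent terms. All partial sums lie in $N^{-2}\Z^4\cap[-2nN,2nN]^4$, a set of polynomial size. So $n$ convolutions give the exact distribution of $(\tilde z_u,\tilde z_v)$ in polynomial time, and with it the probability that $uv$ is proper.

The final number of proper edges is an integer that is at least $\rho-2/3$, so it is at least $\rho$.
\end{proof}

\section{\texorpdfstring{Hardness of $\maxPCSP(K_2,H)$ for triangle-free $H$}{Hardness of MaxPCSP(K2,H) for triangle-free H}}\label{sec:trianglefree}

An instance of \emph{positive 1-in-3-SAT} is a list of clauses, each a set of three variables. It is satisfiable if some assignment makes exactly one variable true in every clause. Deciding this is NP-hard~\cite{Sch78}, \cite[LO4]{GJ79}.

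\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
\textbf{Reduction.} Take an instance with $m$ clauses. The vertices of $X$ are the variables and one further vertex $o$. For each clause $\{x,y,z\}$, add the six edges of a $K_4$ on $\{o,x,y,z\}$. Set $\rho=4m$.

\medskip\noindent\textbf{Completeness.} Given a satisfying assignment, put $o$ and the true variables on one side of a cut and the false variables on the other. Every $K_4$ is split into two pairs and has four edges cut. Hence $X\xrightarrow{\rho}K_2$.

\medskip\noindent\textbf{Soundness.} Suppose that $h$ witnesses $X\xrightarrow{\rho}H$. The preserved edges contain no triangle. To destroy all triangles of $K_4$ one must delete at least two edges, and two suffice only if they are disjoint. Since $4m$ edges are preserved, the preserved edges of every $K_4$ form a 4-cycle. In this cycle, $o$ is non-adjacent to exactly one variable of the clause. So we satisfy the instance by making $x$ true if and only if $h(o)h(x)$ is not an edge of $H$.
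\end{proof}

\section{\texorpdfstring{Hardness of $\maxPCSP(C_{2k+1},K_\ell)$}{Hardness of MaxPCSP(C2k+1,Kl)}}\label{sec:cycles}

A \emph{unique game} with label set $[D]$ has disjoint sets of variables $A,B$ and a multiset of constraints $(u,v,\pi)$, where $u\in A$, $v\in B$ and $\pi$ is a permutation of $[D]$. A labelling $L:A\cup B\to[D]$ satisfies this constraint if $L(v)=\pi(L(u))$. The \emph{value} of the game is the largest fraction of constraints satisfied by one labelling.

\begin{conjecture}[UGC~\cite{Kho02}]\label{conj:ugc}
For each $\epsilon>0$ there is a $D$ for which it is NP-hard to tell unique games with label set $[D]$ and value at least $1-\epsilon$ from those with value less than $\epsilon$.
\end{conjecture}

As usual, we may assume that all $u\in A$ lie in equally many constraints.\footnote{Let there be $m$ constraints. Replace each $u\in A$ of degree $d$ by $d$ copies. Give every copy the same list of $m$ constraints, in which each constraint of $u$ appears $\lfloor m/d\rfloor$ or $\lceil m/d\rceil$ times. There are now $m^2$ constraints, and each old one occurs at most $2m$ times. Some optimal labelling treats all copies alike, so neither the value nor one minus the value more than doubles.}

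Let $r=2k+1$ and identify the vertices of $C_r$ with $\Z_r$. Fix an integer $p\geq2$ with
\[
p-1\geq\lambda p,\qquad\text{where }\lambda=\cos(\pi/r)<1 .
\]
A \emph{random edge} of $\Z_r^D$ is a pair $(x,y)$ in which $x$ is uniform and $y_i=x_i\pm1$, with independent uniform signs. Then $y$ is uniform too. Expectations and norms of functions on $\Z_r^D$ refer to the uniform distribution.

Fix a noise rate $\eta\in(0,1)$. To \emph{perturb} a point of $\Z_r^D$ is to resample each coordinate uniformly, independently with probability $\eta$. Let $Sf(x)$ be the mean of $f$ over perturbations of $x$. If $E_i$ is the operator that averages over coordinate $i$, then $S=\prod_i((1-\eta)\mathrm{Id}+\eta E_i)$. The (noisy) \emph{influence} of $i$ on $f$ is
\[
I_i(f)=\norm{Sf-E_iSf}_2^2 .
\]
It is a convex function of $f$. Expand $f$ in the characters of $\Z_r^D$, and let $|\omega|$ count the non-zero coordinates of $\omega$. For $f$ with values in $[0,1]$, Parseval's identity gives
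\begin{equation}\label{eq:total}
\sum_{i}I_i(f)=\sum_{\omega\in\Z_r^D}|\omega|\,(1-\eta)^{2|\omega|}\,|\hat f(\omega)|^2\leq\frac1\eta,
\end{equation}
because $d(1-\eta)^{2d}\leq\sum_{j<d}(1-\eta)^j\leq1/\eta$ for all integers $d\geq0$.

We need a weak form of the classical hypercontractive inequality (see~\cite[Chapter~10]{OD14}). It is quick to prove.

\begin{lemma}\label{lem:hyper}
There is a $q\in(2,3]$, depending only on $r$ and $\eta$, such that $\norm{Sh}_q\leq\norm{h}_2$ for all $D$ and all $h:\Z_r^D\to\R$.
\end{lemma}

\begin{proof}
Choose $q$ so close to $2$ that $(q-1)r^{q-2}(1-\eta)^2\leq1$. First let $D=1$. Since $|Sh|\leq S|h|$, we may assume $h\geq0$, and by scaling $\E h=1$. Then $Sh=1+(1-\eta)(h-1)$ takes values in $[0,r]$. Expanding $t^q$ to second order about $t=1$ gives
\[
\E[(Sh)^q]\leq1+\frac{q(q-1)}2\,r^{q-2}(1-\eta)^2\Var h\leq1+\frac q2\Var h\leq(1+\Var h)^{q/2}=\norm{h}_2^q .
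\]
For $D>1$, let $h_t$ be $h$ with its last coordinate fixed to $t$. Apply in turn the case $D=1$ in the last coordinate, the triangle inequality, and induction:
\[
\norm{Sh}_q^2\leq\bigl\lVert\E_t(Sh_t)^2\bigr\rVert_{q/2}\leq\E_t\norm{Sh_t}_q^2\leq\E_t\norm{h_t}_2^2=\norm{h}_2^2.\qedhere
\]
\end{proof}

The following lemma takes the place of the theorem of Dinur, Mossel and Regev. Its main term does not depend on $\eta$, which will let us make the noise negligible.

\begin{lemma}\label{lem:key}
There are $C,\kappa>0$, depending only on $r$, $p$ and $\eta$, with the following property. For all $D$ and all $f:\Z_r^D\to[0,1]$, the function $F=S^2f$ and a random edge $(x,y)$ satisfy
\[
\E[F(x)F(y)]\ \geq\ (\E f)^{2p}-C\max_iI_i(f)^\kappa .
\]
\end{lemma}

\begin{proof}
\textbf{One coordinate.} Let $J(\alpha,\beta)=(\alpha\beta)^p$, and let $(s,t)$ be a random edge of $\Z_r$. Take $a,b:\Z_r\to[0,1]$ with means $\alpha,\beta$, and put $a_0=a-\alpha$ and $b_0=b-\beta$. We claim that, for a constant $K$ depending only on $p$,
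\begin{equation}\label{eq:step}
\E J(a(s),b(t))\geq J(\alpha,\beta)-K\bigl(\norm{a_0}_3^3+\norm{b_0}_3^3\bigr).
\end{equation}
Expand $J$ to second order about $(\alpha,\beta)$. Its third derivatives are bounded on $[0,1]^2$, which accounts for the error term. The linear terms have mean zero. The quadratic terms have mean
\[
\frac p2(\alpha\beta)^{p-2}\Bigl((p-1)\bigl(\beta^2\norm{a_0}_2^2+\alpha^2\norm{b_0}_2^2\bigr)+2p\,\alpha\beta\,\E[a_0(s)b_0(t)]\Bigr).
\]
On functions of mean zero, the random walk on $C_r$ has eigenvalues $\cos(2\pi j/r)$ for $0<j<r$. As $r$ is odd, these lie in $[-\lambda,\lambda]$. Thus $\E[a_0(s)b_0(t)]\geq-\lambda\norm{a_0}_2\norm{b_0}_2$. Since $\lambda p\leq p-1$, the bracket is at least $(p-1)(\beta\norm{a_0}_2-\alpha\norm{b_0}_2)^2\geq0$. This proves~\eqref{eq:step}.

\medskip\noindent\textbf{All coordinates.} Let $F_i=E_{i+1}\cdots E_DF$, so that $F_0=\E f$ and $F_D=F$. Condition on the first $i-1$ coordinates of $x$ and $y$, and apply~\eqref{eq:step} to $F_i(x)$ and $F_i(y)$ as functions of $x_i$ and $y_i$. After averaging, we get
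\[
\E J(F_i(x),F_i(y))\geq\E J(F_{i-1}(x),F_{i-1}(y))-2K\norm{F_i-F_{i-1}}_3^3 .
\]
Summing over $i$ and using $\alpha\beta\geq J(\alpha,\beta)$ on $[0,1]^2$ gives
\begin{equation}\label{eq:telescope}
\E[F(x)F(y)]\geq(\E f)^{2p}-2K\sum_i\norm{F_i-F_{i-1}}_3^3 .
\end{equation}

\medskip\noindent\textbf{The error term.} Let $d_i=E_{i+1}\cdots E_D(Sf-E_iSf)$. All these operators commute, so $F_i-F_{i-1}=Sd_i$. Averaging does not increase norms, so $\norm{d_i}_2^2\leq I_i(f)$. The $d_i$ are orthogonal and sum to $Sf-\E f$, so $\sum_i\norm{d_i}_2^2\leq1$. As $|F_i-F_{i-1}|\leq1$, Lemma~\ref{lem:hyper} now yields
\[
\sum_i\norm{F_i-F_{i-1}}_3^3\leq\sum_i\norm{Sd_i}_q^q\leq\sum_i\norm{d_i}_2^q\leq\max_iI_i(f)^{q/2-1}.
\]
Substitute this into~\eqref{eq:telescope}, and take $C=2K$ and $\kappa=q/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Set $\gamma=\ell^{-2p}/4$ and $\eta=\gamma/8$. Take $C$ and $\kappa$ from Lemma~\ref{lem:key}, and set
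\[
\tau=(2\gamma/C)^{1/\kappa},\qquad\epsilon=\min\{\gamma/4,\ \eta\tau/(2\ell)\}.
\]
Let $D$ be given by Conjecture~\ref{conj:ugc} for this $\epsilon$. For $x\in\Z_r^D$ and a permutation $\pi$, define $x^\pi$ by $(x^\pi)_{\pi(i)}=x_i$.

\medskip\noindent\textbf{Reduction.} Given a unique game, let $X$ have vertex set $B\times\Z_r^D$. Consider the following experiment.
\begin{enumerate}
\item Choose $u\in A$ uniformly. Choose two of its constraints, $(u,v,\pi)$ and $(u,v',\pi')$, uniformly and independently.
\item Choose a random edge $(x,y)$ of $\Z_r^D$. Perturb each of $x$ and $y$ twice, independently, to get $\tilde x$ and $\tilde y$.
\item Output the pair of vertices $(v,\tilde x^\pi)$ and $(v',\tilde y^{\pi'})$.
\end{enumerate}
Since $D$ and the integer $1/\eta$ are constants, the experiment can be run from a uniform seed with polynomially many values, say $M$. For each seed, add its output to $X$ as an edge, unless the two vertices coincide. Set $\rho=\lceil(1-\gamma)M\rceil$. No map to a loopless graph sends coinciding vertices to an edge. So a map preserves at least $\rho$ edges of $X$ if and only if it sends the output pair to an edge with probability at least $1-\gamma$.

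\medskip\noindent\textbf{Completeness.} Suppose that $L$ satisfies a $(1-\epsilon)$-fraction of the constraints. Map $(v,x)$ to $x_{L(v)}\in\Z_r$. Each of the two chosen constraints is uniformly distributed, so both are satisfied with probability at least $1-2\epsilon$. In that case the output pair is mapped to $\tilde x_{L(u)}$ and $\tilde y_{L(u)}$. These are adjacent in $C_r$ unless coordinate $L(u)$ was resampled, which has probability at most $4\eta$. As $2\epsilon+4\eta\leq\gamma$, we have $X\xrightarrow{\rho}C_r$.

\medskip\noindent\textbf{Soundness.} Suppose that $X\xrightarrow{\rho}K_\ell$, so some $\ell$-colouring makes the output pair monochromatic with probability at most $\gamma$. For $v\in B$ and $c\in[\ell]$, let $f_{v,c}(x)$ indicate whether $(v,x)$ has colour $c$. For $u\in A$, average over the constraints at $u$ to define
\[
f_{u,c}(x)=\E_{(u,v,\pi)}\,f_{v,c}(x^\pi).
\]
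These $\ell$ functions sum to $1$, so we can pick a colour $c(u)$ with $\E f_{u,c(u)}\geq1/\ell$. Let $F_u=S^2f_{u,c(u)}$.

Given $u$, $x$ and $y$, the two output vertices are independent. They have colour $c(u)$ with probabilities $F_u(x)$ and $F_u(y)$. Hence $\E_u\E_{x,y}[F_u(x)F_u(y)]\leq\gamma$. By Markov's inequality, at least half of all $u\in A$ satisfy $\E_{x,y}[F_u(x)F_u(y)]\leq2\gamma$. Call these $u$ \emph{good}. Since $\ell^{-2p}=4\gamma$, Lemma~\ref{lem:key} gives each good $u$ a label $L(u)$ with
\[
I_{L(u)}(f_{u,c(u)})\geq\tau .
\]
Label the rest of $A$ arbitrarily. Label each $v\in B$ at random, in such a way that
\[
\Pr[L(v)=j]\geq\frac\eta\ell\sum_{c\in[\ell]}I_j(f_{v,c})\qquad\text{for all }j\in[D].
\]
This is possible because the right-hand sides sum to at most $1$, by~\eqref{eq:total}.

The influence of $i$ on $x\mapsto f_{v,c}(x^\pi)$ is $I_{\pi(i)}(f_{v,c})$. So, by convexity of influences, the expected fraction of satisfied constraints at a good $u$ is at least
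\[
\frac\eta\ell\,\E_{(u,v,\pi)}\,I_{\pi(L(u))}(f_{v,c(u)})\ \geq\ \frac\eta\ell\,I_{L(u)}(f_{u,c(u)})\ \geq\ \frac{\eta\tau}{\ell}.
\]
The game therefore has value at least $\eta\tau/(2\ell)\geq\epsilon$.
\end{proof}

\begin{thebibliography}{MORSS06}
\small

\bibitem[BGS98]{BGS98}
M.~Bellare, O.~Goldreich and M.~Sudan. Free bits, PCPs, and nonapproximability---towards tight results. \emph{SIAM J. Comput.} 27(3), 1998.

\bibitem[BG21]{BG21}
J.~Brakensiek and V.~Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. \emph{SIAM J. Comput.} 50(6), 2021.

\bibitem[BW\v{Z}21]{BWZ21}
A.~Brandts, M.~Wrochna and S.~\v{Z}ivn\'y. The complexity of promise SAT on non-Boolean domains. \emph{ACM Trans. Comput. Theory} 13(4), 2021.

\bibitem[Che69]{Che69}
M.~C. Cheng. The orthant probabilities of four Gaussian variates. \emph{Ann. Math. Statist.} 40(1), 1969.

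\bibitem[DMN13]{DMN13}
A.~De, E.~Mossel and J.~Neeman. Majority is stablest: discrete and SoS. \emph{STOC}, 2013. arXiv:1211.1001.

\bibitem[DMR09]{DMR09}
I.~Dinur, E.~Mossel and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.} 39(3), 2009.

\bibitem[EIO02]{EIO02}
L.~Engebretsen, P.~Indyk and R.~O'Donnell. Derandomized dimensionality reduction with applications. \emph{SODA}, 2002.

\bibitem[FMW26]{FMW26}
Y.~Fei, D.~Minzer and S.~Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.

\bibitem[FJ97]{FJ97}
A.~Frieze and M.~Jerrum. Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION. \emph{Algorithmica} 18(1), 1997.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42(6), 1995.

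\bibitem[GW04]{GW04}
M.~X. Goemans and D.~P. Williamson. Approximation algorithms for MAX-3-CUT and other problems via complex semidefinite programming. \emph{J. Comput. Syst. Sci.} 68(2), 2004.

\bibitem[GS13]{GS13}
V.~Guruswami and A.~K. Sinop. Improved inapproximability results for maximum $k$-colorable subgraph. \emph{Theory Comput.} 9, 2013.

\bibitem[H{\aa}s01]{Has01}
J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM} 48(4), 2001.

\bibitem[HN90]{HN90}
P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B} 48(1), 1990.

\bibitem[Kho02]{Kho02}
S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.

\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37(1), 2007.

\bibitem[Led14]{Led14}
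M.~Ledoux. Remarks on Gaussian noise stability, Brascamp--Lieb and Slepian inequalities. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2014.

\bibitem[MR99]{MR99}
S.~Mahajan and H.~Ramesh. Derandomizing approximation algorithms based on semidefinite programming. \emph{SIAM J. Comput.} 28(5), 1999.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171(1), 2010.

\bibitem[MORSS06]{MORSS06}
E.~Mossel, R.~O'Donnell, O.~Regev, J.~Steif and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154, 2006.

\bibitem[N\v{Z}23]{NZ23}
T.-V. Nakajima and S.~\v{Z}ivn\'y. Maximum $k$- vs.\ $\ell$-colourings of graphs. arXiv:2311.00440, 2023.

\bibitem[N\v{Z}24]{NZ24}
T.-V. Nakajima and S.~\v{Z}ivn\'y. A dichotomy for maximum PCSPs on graphs. arXiv:2406.20069, 2024.

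\bibitem[New18]{New18}
A.~Newman. Complex semidefinite programming and Max-$k$-Cut. arXiv:1812.10770, 2018.

\bibitem[O'D14]{OD14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Ope26a]{OAI26a}
OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[Ope26b]{OAI26b}
OpenAI. The Unique Games Theorem. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[Rai19]{Rai19}
M.~Rai\v{c}. A multivariate Berry--Esseen theorem with explicit constants. \emph{Bernoulli} 25(4A), 2019.

\bibitem[Sch78]{Sch78}
T.~J. Schaefer. The complexity of satisfiability problems. \emph{STOC}, 1978.

\end{thebibliography}

\end{document}
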